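\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb, tikz-cd, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bal}{\boldsymbol{\mathit{ba}\ell}}
\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\Sur}{\mathsf{Sur}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\te}{\mathbf{e}}
\newcommand{\down}{{\downarrow}}

\title[Modal operators and Shchepin's problem]{Modal operators and Shchepin's problem on bicommutative functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

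\subjclass[2020]{54B30; 54B20; 54C10; 54D30; 06F25; 18C15; 03B45}
\keywords{Compact Hausdorff space, normal functor, bicommutative square, open map, Vietoris functor, bounded archimedean $\ell$-algebra, modal operator}

\begin{document}

\begin{abstract}
We give a negative answer to Shchepin's question whether every bicommutative normal functor on the category of compact Hausdorff spaces is open. Our functors are Gelfand duals of functors presented by modal generators and relations. The first is a subfunctor of the countable power of the Vietoris functor and carries a monad structure. A second construction shows that openness can fail arbitrarily badly: every continuous map between compact metrizable spaces is the restriction of $F(\sigma)$ to clopen subspaces, where $F$ is a bicommutative normal functor and $\sigma$ maps three points onto two. We also show that a bicommutative normal functor is open as soon as it sends surjections of finite spaces to open maps.
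\end{abstract}

\maketitle

\section{Introduction} \label{sec: intro}

It is classical that the Vietoris functor $\cV$ on the category $\KHaus$ of compact Hausdorff spaces sends open surjections to open surjections. Ditor and Eifler \cite{DE72} proved the same for the functor of probability measures. Functors with this property are called \emph{open}. They are central to Shchepin's work \cite{Shc81} on uncountable powers of compacta, where he introduced the class of \emph{normal} functors. This class contains the two functors above, as well as the finite and countable powers and the symmetric powers.

A commutative square in $\KHaus$ is \emph{bicommutative} if the induced map to the pullback is onto, and a functor is bicommutative if it preserves such squares. This is the topological form of preservation of weak pullbacks, a standard hypothesis in the theory of coalgebras. In 1981 Shchepin \cite{Shc81} proved that every open normal functor is bicommutative, and he raised the converse:
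\begin{quote}
\emph{Is every bicommutative normal functor open?}
\end{quote}
The answer is positive for functors of finite degree. For this result and an account of the problem we refer to Teleiko and Zarichnyi \cite[Sec.~2.10]{TZ99}. Related preservation properties were studied by Kozhan and Zarichnyi \cite{KZ04} and by Banakh, Kucharski, and Martynenko \cite{BKM11}. We know of no earlier solution of the general problem.

We show that the answer is negative. The method comes from Bezhanishvili, Carai, and Morandi \cite{BCM22}, who extended a construction for Stone spaces (see \cite{KKV04}) to $\KHaus$. They present an endofunctor on the category $\bal$ of bounded archimedean $\ell$-algebras by weighted generators $\Box_a$ and modal relations. They then identify its dual with the Vietoris functor by solving the relations in $\mathbb R$. We use this procedure to produce new functors. A presentation supplies compactness and functoriality at no cost, so we are free to design the relations so that openness fails.

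We first take one modal operator for each element of a countable poset $P$. The dual functor $\cV_P$ sends $X$ to the space of increasing families $(S_p)_{p\in P}$ of nonempty closed subsets of $X$. It is always normal and bicommutative, and it is open exactly when the intersection of any two principal downsets of $P$ is finitely generated (Theorem~\ref{thm: poset}). The poset
\[
\begin{tikzcd}[row sep = .3pc, column sep = 1.6pc]
&&&& l \arrow[dr] & \\
0 \arrow[r] & 1 \arrow[r] & 2 \arrow[r] & \cdots \arrow[ur] \arrow[dr] && \top \\
&&&& r \arrow[ur] &
\end{tikzcd}
\]
therefore gives a counterexample. This functor is a monad, has continuous supports, preserves Stone spaces, and is countable on finite spaces (Theorem~\ref{thm: counterexample}). Here ``countable'' cannot be improved to ``finite'' (Corollary~\ref{cor: finite}).

We next show that bicommutativity places no restriction on the local behavior of a functor on finite spaces. For every normal functor $G$ there is a bicommutative normal functor $F$ such that $G(n)$ is a clopen subspace of $F(n)$ for each finite $n$, naturally with respect to surjections (Theorem~\ref{thm: universal}). The same construction realizes every continuous map between compact metrizable spaces as a clopen piece of a map $F(3)\to F(2)$ (Corollary~\ref{cor: any map}). The difficulty here is to pass from data on finite sets to a functor on all compact Hausdorff spaces, including connected ones. We do this by adjoining weighted cover modalities to the presentation of \cite{BCM22}.

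Section~\ref{sec: prelim} collects the background. Section~\ref{sec: finite} reduces openness of a bicommutative normal functor to finite spaces. Section~\ref{sec: poset} treats $\cV_P$ and settles Shchepin's problem. Sections~\ref{sec: HPhi} and~\ref{sec: VPhi} develop the second construction, and Section~\ref{sec: universal} applies it. Section~\ref{sec: connection} relates the results to interpolation and to continuous relations.

\section{Preliminaries} \label{sec: prelim}

This section fixes terminology and states the results that we import. Maps between spaces are continuous and finite sets are discrete. We write $n$ for $\{1,\dots,n\}$, and we identify any other nonempty finite set with some $n$ by choosing an enumeration.

\subsection{Normal functors}

\begin{definition} \cite{Shc81}
A functor $F:\KHaus\to\KHaus$ is \emph{normal} if the following hold.
\begin{enumerate}
\item[(N1)] $F$ preserves the empty space and the one-point space.
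\item[(N2)] $F$ preserves injections and surjections.
\item[(N3)] $F(\bigcap_i S_i)=\bigcap_i F(S_i)$ for each family of closed sets $S_i\subseteq X$.
\item[(N4)] $F(f^{-1}(S))=F(f)^{-1}(F(S))$ for each $f:X\to Y$ and closed $S\subseteq Y$.
\item[(N5)] $F$ preserves limits of directed inverse systems.
\item[(N6)] $F$ preserves the weight of infinite spaces.
\end{enumerate}
In (N3) and (N4), $F(S)$ is identified with its image under the map induced by the inclusion of $S$.
\end{definition}

Let $\cV(X)$ be the space of \emph{nonempty} closed subsets of $X$ with the Vietoris topology, and let $\cV(f)$ take direct images. This functor, denoted $\cV^*$ in \cite{BCM22}, is normal. It is a monad whose unit forms singletons and whose multiplication forms unions (see \cite{TZ99}).

If $F$ is normal, the \emph{support} of $u\in F(X)$ is the least closed $S\subseteq X$ with $u\in F(S)$. We say that $F$ has \emph{continuous supports} if the resulting map $F(X)\to\cV(X)$ is always continuous.

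\begin{definition}
\begin{enumerate}
\item[]
\item A commutative square
\begin{equation} \label{eqn: square}
\begin{tikzcd}[column sep = 4pc]
Z \arrow[r, "q"] \arrow[d, "p"'] & Y \arrow[d, "g"] \\
X \arrow[r, "f"'] & T
\end{tikzcd}
\end{equation}
is \emph{bicommutative} if whenever $f(x)=g(y)$, there is $z\in Z$ with $p(z)=x$ and $q(z)=y$.
\item A functor is \emph{bicommutative} if it preserves bicommutative squares.
\item A functor is \emph{open} if it sends open surjections to open maps.
\end{enumerate}
\end{definition}

Some authors consider only squares of surjections in (2), or all open maps in (3). Our counterexamples work under each of these conventions, since they preserve all bicommutative squares and fail on an open surjection.

\begin{lemma} \label{lem: squares}
\begin{enumerate}[$(1)$]
\item[]
\item If \eqref{eqn: square} is bicommutative, then $q[p^{-1}(W)]=g^{-1}(f[W])$ for each $W\subseteq X$.
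\item If \eqref{eqn: square} is bicommutative, $q$ is open, and $g$ is onto, then $f$ is open.
\item A functor that preserves surjections and sends pullback squares to bicommutative squares is bicommutative.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from the definition. Item (2) follows from (1) because a surjection in $\KHaus$ is a quotient map. For (3), factor $p$ and $q$ through the surjection $Z\to X\times_TY$.
\end{proof}

A \emph{partition} of a nonempty $S\in\KHaus$ is a continuous surjection $c:S\to n$. It \emph{refines} a partition $d$ if $d=\sigma c$ for some surjection $\sigma$, which is then unique. Any two partitions have a common refinement.

\subsection{Presentations in $\bal$} \label{subsec: presentations}

Let $\bal$ be the category of bounded archimedean $\ell$-algebras and unital $\ell$-algebra morphisms. The \emph{Yosida space} of $A\in\bal$ is the compact Hausdorff space $Y_A=\hom_{\bal}(A,\mathbb R)$ with the topology of pointwise convergence. We have contravariant functors $\cY:A\mapsto Y_A$ and $\cC:X\mapsto C(X)$. By Gelfand duality we may identify $X$ with $Y_{C(X)}$, and $A$ with a uniformly dense $\ell$-subalgebra of $C(Y_A)$; see \cite[Sec.~2.1]{BCM22}.

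A \emph{presentation} consists of a set $\Gamma$ of generators, a weight function $w:\Gamma\to[0,\infty)$, and a set of equations between $\ell$-algebra terms in the generators. An inequality $s\le t$ stands for $s\wedge t=s$. A \emph{solution} in $B\in\bal$ is a function $\rho:\Gamma\to B$ that satisfies the equations and has $\|\rho(\gamma)\|\le w(\gamma)$ for all $\gamma\in\Gamma$.

By \cite{BCM21}, $\bal$ has a free object over the weighted set $(\Gamma,w)$. As in \cite[Sec.~3]{BCM22}, we divide it by the least archimedean $\ell$-ideal containing the difference of the two sides of each equation. The result is the \emph{presented algebra}. Its morphisms to $B$ correspond bijectively to the solutions in $B$. In particular, its Yosida space is the space of real solutions, with the topology inherited from $\mathbb R^\Gamma$.

\subsection{Modal operators and the Vietoris space}

For $A\in\bal$ consider generators $\Box_a$, $a\in A$, of weight $\max\{\|a\|,1\}$. The \emph{box relations} are
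\[
\Box_{a\wedge b}=\Box_a\wedge\Box_b,\qquad \Box_{a^+}=(\Box_a)^+,\qquad \Box_{a+t}=\Box_a+t,\qquad \Box_{sa}=s\Box_a,
\]
where $a,b\in A$, $s,t\in\mathbb R$, $s\ge0$, and $a^+=a\vee0$. We put $\Diamond_a=-\Box_{-a}$.

\begin{theorem} \cite[Thm.~5.8 and Sec.~8]{BCM22} \label{thm: BCM}
Let $A\in\bal$. Sending $S$ to the assignment $\Box_a\mapsto\min_S a$ is a homeomorphism from $\cV(Y_A)$ onto the space of real solutions of the box relations.
\end{theorem}

For $A=C(X)$, a closely related description of $\cV(X)$ by functionals is due to Radul \cite{Rad97}.

\section{Openness and finite spaces} \label{sec: finite}

In this section we determine what must be added to bicommutativity to obtain openness. The argument uses only standard tools, and versions of it may be known to specialists. None of our counterexamples depends on it.

By Gleason's theorem \cite{Gle58}, each $X\in\KHaus$ is the image of an extremally disconnected compact Hausdorff space under an irreducible map, called the Gleason cover. This map sends clopen sets to regular closed sets.

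\begin{theorem} \label{thm: finite}
For a bicommutative normal functor $F$ the following are equivalent.
\begin{enumerate}[$(1)$]
\item $F$ is open.
\item $F(q)$ is open, where $q:2^\omega\times2^\omega\to2^\omega$ is the first projection.
\item $F(\sigma)$ is open for each surjection $\sigma:m\to n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Choose partitions $c:2^\omega\to m$ and $d:2^\omega\to n$, and a section $s$ of $\sigma$. Define $e:2^\omega\times2^\omega\to m$ by $e(x,y)=c(y)$ if $\sigma c(y)=d(x)$, and $e(x,y)=sd(x)$ otherwise. Then $e$ is continuous and the square $\sigma e=dq$ is bicommutative. Apply $F$ and use Lemma~\ref{lem: squares}(2).

(3)$\Rightarrow$(1). Let $f:X\to Y$ be an open surjection of nonempty spaces.

Suppose first that $X$ and $Y$ are Stone spaces. By (N5), the sets $F(c)^{-1}(W)$, with $c:X\to m$ a partition and $W\subseteq F(m)$ open, form a basis of $F(X)$. Fix such $c$ and $W$. The sets $f[c^{-1}(i)]$ are clopen, so there is a partition $d:Y\to n$ such that each of them is a union of fibers of $d$. Let $E\subseteq m\times n$ be the image of $(c,df)$, let $e:X\to E$ be the induced surjection, and let $\sigma:E\to n$ be the projection.

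If $(i,j)\in E$, then $d^{-1}(j)$ meets $f[c^{-1}(i)]$ and hence is contained in it. So the square $\sigma e=df$ is bicommutative. Since $c$ factors through $e$, we have $F(c)^{-1}(W)=F(e)^{-1}(W')$ for an open $W'\subseteq F(E)$. By Lemma~\ref{lem: squares}(1),
\[
F(f)[F(e)^{-1}(W')]=F(d)^{-1}(F(\sigma)[W']),
\]
which is open by (3). Thus $F(f)$ is open.

Suppose next that $Y$ is extremally disconnected and $X$ is arbitrary. Let $\pi:X'\to X$ be the Gleason cover. Being open and closed, $f$ preserves regular closed sets. Therefore $f\pi$ sends clopen sets to regular closed subsets of $Y$, and these are clopen. So $f\pi$ is an open surjection of Stone spaces, and $F(f)F(\pi)$ is open by the first case. Since $F(\pi)$ is onto, $F(f)$ is open.

In general, let $g:Y'\to Y$ be the Gleason cover. The projection $f':X\times_YY'\to Y'$ is an open surjection, so $F(f')$ is open by the second case. As $F(g)$ is onto, Lemma~\ref{lem: squares}(2) shows that $F(f)$ is open.
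\end{proof}

\begin{corollary} \label{cor: finite}
A bicommutative normal functor that sends finite spaces to finite spaces is open.
\end{corollary}

\section{The endofunctors $\cH_P$ and $\cV_P$} \label{sec: poset}

In this section we solve Shchepin's problem. Throughout, $P$ is a nonempty countable poset.

\begin{definition}
For $A\in\bal$ let $\cH_P(A)$ be presented by the generators $\Box^p_a$, for $p\in P$ and $a\in A$, of weight $\max\{\|a\|,1\}$, and the following relations:
\begin{enumerate}
\item the box relations for $\Box^p$, for each $p\in P$;
\item $\Box^q_a\le\Box^p_a$ whenever $p\le q$.
\end{enumerate}
\end{definition}

For a morphism $\gamma:A\to B$, the assignment $\Box^p_a\mapsto\Box^p_{\gamma(a)}$ respects the relations and does not increase weights. This makes $\cH_P$ an endofunctor on $\bal$. We put $\cV_P=\cY\cH_P\cC$.

\begin{lemma} \label{lem: VP}
The space $\cV_P(X)$ is homeomorphic to
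\[
\{(S_p)\in\cV(X)^P\mid p\le q\text{ implies }S_p\subseteq S_q\},
\]
and under this identification $\cV_P(f)$ sends $(S_p)$ to $(f[S_p])$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: BCM}, the real solutions of the relations (1) form the space $\cV(X)^P$. By Urysohn's lemma, $\min_{S_q}a\le\min_{S_p}a$ for all $a\in C(X)$ iff $S_p\subseteq S_q$. The last claim holds because $\min_S(a\circ f)=\min_{f[S]}a$.
\end{proof}

\begin{proposition} \label{prop: VP normal}
$\cV_P$ is normal and bicommutative.
\end{proposition}

\begin{proof}
Condition (N1) is clear. If $f:X\to Y$ is injective, then so is $\cV_P(f)$, and its image consists of the families of subsets of $f[X]$. This gives (N3) and (N4). If $f$ is onto, then $(T_p)\in\cV_P(Y)$ is the image of $(f^{-1}(T_p))$, so (N2) holds.

Let $X$ be the limit of a directed inverse system, with projections $\pi_i$. Closed sets $S,T\subseteq X$ satisfy $S\subseteq T$ iff $\pi_i[S]\subseteq\pi_i[T]$ for all $i$. Hence (N5) for $\cV_P$ follows from (N5) for $\cV$. Condition (N6) holds since $X$ embeds in $\cV_P(X)\subseteq\cV(X)^P$ and $P$ is countable.

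Finally, let $f:X\to T$ and $g:Y\to T$, and suppose that $(R_p)\in\cV_P(X)$ and $(S_p)\in\cV_P(Y)$ satisfy $f[R_p]=g[S_p]$ for all $p$. The closed sets $R_p\times_TS_p$ increase with $p$ and project onto $R_p$ and $S_p$. By Lemma~\ref{lem: squares}(3), $\cV_P$ is bicommutative.
\end{proof}

A downset of $P$ is \emph{finitely generated} if it equals $\down J$ for some finite, possibly empty, $J\subseteq P$.

\begin{theorem} \label{thm: poset}
$\cV_P$ is open iff $\down p\cap\down q$ is finitely generated for all $p,q\in P$.
\end{theorem}

\begin{proof}
Encode $(S_p)\in\cV_P(m)$ by the upsets $U_i=\{p\mid i\in S_p\}$. This identifies $\cV_P(m)$ with the subspace of $(2^P)^m$ consisting of the $m$-tuples of upsets that cover $P$. For a surjection $\sigma:m\to n$, the map $\cV_P(\sigma)$ sends $(U_i)$ to the tuple $(U'_j)$ with $U'_j=\bigcup_{\sigma(i)=j}U_i$.

A basis of $\cV_P(m)$ is given by the sets
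\[
W=\{(U_i)\mid I_i\subseteq U_i\text{ and }J_i\cap U_i=\varnothing\text{ for all }i\},
\]
with $I_i,J_i\subseteq P$ finite. Suppose that $W\ne\varnothing$, so that $I_i\cap\down J_i=\varnothing$ for each $i$. Put $D_j=\bigcap_{\sigma(i)=j}\down J_i$. We claim that
\begin{equation} \label{eqn: image}
\cV_P(\sigma)[W]=\{(U'_j)\mid I_i\subseteq U'_{\sigma(i)}\text{ and }D_j\cap U'_j=\varnothing\text{ for all }i,j\}.
\end{equation}
The inclusion $\subseteq$ holds because an upset that misses $J_i$ also misses $\down J_i$. Conversely, given $(U'_j)$ in the right-hand side, let $U_i=U'_{\sigma(i)}\setminus\down J_i$. This is an upset that contains $I_i$ and misses $J_i$, and $\bigcup_{\sigma(i)=j}U_i=U'_j\setminus D_j=U'_j$. In particular the $U_i$ cover $P$. This proves \eqref{eqn: image}.

Suppose that each $\down p\cap\down q$ is finitely generated. By distributivity, each $D_j$ equals $\down J'_j$ for some finite $J'_j$. The condition $D_j\cap U'_j=\varnothing$ is then equivalent to $J'_j\cap U'_j=\varnothing$, so the set \eqref{eqn: image} is open. By Theorem~\ref{thm: finite}, $\cV_P$ is open.

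Now suppose that $D=\down p\cap\down q$ is not finitely generated. Define $\sigma:3\to2$ by $\sigma(1)=\sigma(2)=1$ and $\sigma(3)=2$. Let
\[
W=\{(U_1,U_2,U_3)\in\cV_P(3)\mid p\notin U_1,\ q\notin U_2\}.
\]
This open set contains $(\varnothing,\varnothing,P)$. By \eqref{eqn: image}, its image is $\{(U'_1,U'_2)\mid D\cap U'_1=\varnothing\}$, which contains $(P\setminus D,P)$. This point is the limit of the net $(P\setminus\down J,P)$ indexed by the finite sets $J\subseteq D$. No member of the net lies in the image, because $\down J\ne D$. Thus $\cV_P(\sigma)$ is not open, although $\sigma$ is an open surjection.
\end{proof}

\begin{proposition} \label{prop: monad}
$\cV_P$ is a monad, with unit and multiplication
\[
\eta_X(x)_p=\{x\},\qquad \mu_X(\mathfrak S)_p=\bigcup\{S_p\mid S\in\mathfrak S_p\}.
\]
If $P$ is a join-semilattice, then the naturality squares of $\mu$ are bicommutative.
\end{proposition}

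\begin{proof}
Let $\pi_p:\cV_P\to\cV$ be the $p$-th projection. The $p$-th coordinate of $\mu_X$ is the map $\cV_P\cV_P(X)\to\cV\cV(X)$ obtained by applying $\pi_p$ twice, followed by the union map. So it is continuous and natural, and it clearly increases with $p$. The $\pi_p$ are jointly injective and commute with the units and multiplications. Hence the monad laws for $\cV_P$ follow from those for $\cV$.

Let $P$ be a join-semilattice and $f:X\to Y$. Suppose that $B\in\cV_P(X)$ and $\mathfrak T\in\cV_P\cV_P(Y)$ satisfy $\cV_P(f)(B)=\mu_Y(\mathfrak T)$. The sets
\[
\mathfrak S_p=\{S\in\cV_P(X)\mid\cV_P(f)(S)\in\mathfrak T_p\text{ and }S_q\subseteq B_q\text{ for all }q\ge p\}
\]
are closed and increase with $p$. Given $T\in\mathfrak T_p$, put $S_q=f^{-1}(T_q)\cap B_{p\vee q}$ for $q\in P$. Since $T\in\mathfrak T_{p\vee q}$, we have $T_q\subseteq T_{p\vee q}\subseteq f[B_{p\vee q}]$, and so $f[S_q]=T_q$. Therefore $S\in\mathfrak S_p$ and $\cV_P(f)(S)=T$. This shows that $\cV_P\cV_P(f)(\mathfrak S)=\mathfrak T$. As $T$ ranges over $\mathfrak T_p$, the sets $S_p=f^{-1}(T_p)\cap B_p$ cover $B_p$. Thus $\mu_X(\mathfrak S)=B$.
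\end{proof}

\begin{theorem} \label{thm: counterexample}
There is a bicommutative normal functor $F$ that is not open. It can be chosen so that, in addition,
\begin{enumerate}[$(1)$]
\item $F$ is a subfunctor of $\cV^\omega$ and has continuous supports;
\item $F$ preserves Stone spaces and sends finite spaces to countable spaces;
\item $F$ is a monad whose multiplication has bicommutative naturality squares.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P=\omega\cup\{l,r,\top\}$ be the poset drawn in the introduction. Thus $l$ and $r$ are incomparable, both lie above the chain $\omega$, and $\top$ is the greatest element. The downset $\down l\cap\down r=\omega$ is not finitely generated. By Proposition~\ref{prop: VP normal} and Theorem~\ref{thm: poset}, $F=\cV_P$ is normal and bicommutative but not open.

The support of $(S_p)$ is $S_\top$, which gives (1). Item (2) holds because $\cV$ preserves Stone spaces and $P$ has only countably many upsets. Since $P$ is a join-semilattice, (3) follows from Proposition~\ref{prop: monad}.
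\end{proof}

\section{The endofunctor $\cH_\Phi:\bal\to\bal$} \label{sec: HPhi}

In this section we enlarge the presentation of Theorem~\ref{thm: BCM} in a different way. A real solution will be a closed set together with a compatible choice of labels for its partitions. Let $\Sur$ be the category of the sets $n\ge1$ and surjections.

\begin{definition}
\begin{enumerate}
\item[]
\item A \emph{decoration} is a functor $\Phi:\Sur\to\KHaus$ such that $\Phi(1)$ is a point and each $\Phi(n)$ is metrizable.
\item For nonempty $S\in\KHaus$, let $\widehat\Phi(S)$ be the set of functions $\alpha$ that assign to each partition $c:S\to n$ a point $\alpha(c)\in\Phi(n)$, in such a way that $\alpha(\sigma c)=\Phi(\sigma)(\alpha(c))$ for each surjection $\sigma:n\to k$.
\item For a surjection $f:S\to T$, define $f_*:\widehat\Phi(S)\to\widehat\Phi(T)$ by $(f_*\alpha)(d)=\alpha(df)$.
\end{enumerate}
\end{definition}

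With the topology of pointwise convergence, $\widehat\Phi(S)$ is compact Hausdorff and $f_*$ is continuous.

Let $A\in\bal$. A tuple $\ta=(a_1,\dots,a_n)$ in $A$ is \emph{disjoint} if $a_i\ge0$ for all $i$ and $a_i\wedge a_j=0$ for $i\ne j$. For such a tuple we form the term
\[
\nabla_{\ta}=\Box_{a_1\vee\dots\vee a_n}\wedge\Diamond_{a_1}\wedge\dots\wedge\Diamond_{a_n}.
\]
This is a real-valued version of the cover modality (see, e.g., \cite{Mos99}). Write $\nabla_{\ta}(S)$ for its value at $S\in\cV(Y_A)$. This value is nonnegative. It is positive iff the pairwise disjoint open sets $\{a_i>0\}$ cover $S$ and each of them meets $S$. In that case we obtain a partition $c_{\ta}:S\to n$, where $c_{\ta}(x)=i$ iff $a_i(x)>0$.

For $u\in A$ and $n\ge1$, let $\ta(u,n)$ be the disjoint tuple with entries $(\frac12-|u-i|)^+$ for $1\le i\le n$.

\begin{lemma} \label{lem: realize}
Let $D\subseteq A$ be uniformly dense, let $S\in\cV(Y_A)$, and let $c:S\to n$ be a partition. There is $u\in D$ such that $\ta=\ta(u,n)$ satisfies $\nabla_{\ta}(S)>0$ and $c_{\ta}=c$.
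\end{lemma}

\begin{proof}
View $c$ as a real-valued function. By the Tietze theorem and the density of $D$ in $C(Y_A)$, there is $u\in D$ with $|u-c|<\frac12$ on $S$. For $x\in S$ we then have $|u(x)-i|<\frac12$ iff $c(x)=i$.
\end{proof}

\begin{definition} \label{def: HPhi}
Let $\Phi$ be a decoration and $A\in\bal$. The algebra $\cH_\Phi(A)$ has the following presentation. The generators are the $\Box_a$, with their previous weights, and a symbol $\nabla_{h,\ta}$ of weight $\|h\|\,\|a_1\|$ for each disjoint $n$-tuple $\ta$ and each $h\in C(\Phi(n))$. The relations are the box relations together with:
\begin{enumerate}
\item[(D1)] $\nabla_{1,\ta}=\nabla_{\ta}$.
\item[(D2)] $\nabla_{th+k,\ta}=t\nabla_{h,\ta}+\nabla_{k,\ta}$ for $t\in\mathbb R$.
\item[(D3)] $\nabla_{h\wedge k,\ta}=\nabla_{h,\ta}\wedge\nabla_{k,\ta}$.
\item[(D4)] $\nabla_{h\circ\Phi(\sigma),\ta}\cdot\nabla_{\tb}=\nabla_{h,\tb}\cdot\nabla_{\ta}$, whenever $\sigma:m\to n$ is onto, $h\in C(\Phi(n))$, and $\ta,\tb$ are disjoint tuples of lengths $m,n$ with $a_i\le b_{\sigma(i)}$ for all $i$.
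\end{enumerate}
\end{definition}

A morphism $\gamma:A\to B$ preserves order and disjoint tuples, and it does not increase norms. Therefore $\Box_a\mapsto\Box_{\gamma(a)}$ and $\nabla_{h,\ta}\mapsto\nabla_{h,\gamma(\ta)}$ define a morphism $\cH_\Phi(\gamma)$, and $\cH_\Phi$ is an endofunctor on $\bal$.

\begin{theorem} \label{thm: Yosida}
The points of the Yosida space of $\cH_\Phi(A)$ correspond bijectively to the pairs $(S,\alpha)$ with $S\in\cV(Y_A)$ and $\alpha\in\widehat\Phi(S)$. The solution $\rho$ corresponding to $(S,\alpha)$ is given by $\rho(\Box_a)=\min_Sa$ and
\begin{equation} \label{eqn: solution}
\rho(\nabla_{h,\ta})=\begin{cases}\nabla_{\ta}(S)\cdot h(\alpha(c_{\ta}))&\text{if }\nabla_{\ta}(S)>0,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Given $(S,\alpha)$, the assignment $\rho$ respects the weights since $0\le\nabla_{\ta}(S)\le\|a_1\|$. It clearly satisfies the box relations and (D1)--(D3). Consider (D4). If $\nabla_{\ta}(S)=0$, both sides vanish. Otherwise $\nabla_{\tb}(S)>0$ and $c_{\tb}=\sigma c_{\ta}$, so both sides equal $\nabla_{\ta}(S)\nabla_{\tb}(S)h(\alpha(c_{\tb}))$. Thus $\rho$ is a solution. It determines $S$ by Theorem~\ref{thm: BCM}, and it then determines $\alpha$ by Lemma~\ref{lem: realize}.

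Conversely, let $\rho$ be a real solution. Theorem~\ref{thm: BCM} yields $S\in\cV(Y_A)$ with $\rho(\Box_a)=\min_Sa$ for all $a$. For a disjoint $n$-tuple $\ta$, put $\lambda_{\ta}(h)=\rho(\nabla_{h,\ta})$. By (D1)--(D3), $\lambda_{\ta}:C(\Phi(n))\to\mathbb R$ is a linear lattice homomorphism with $\lambda_{\ta}(1)=\nabla_{\ta}(S)$. Being order preserving, it satisfies $|\lambda_{\ta}(h)|\le\|h\|\nabla_{\ta}(S)$. So it vanishes if $\nabla_{\ta}(S)=0$. If $\nabla_{\ta}(S)>0$, then $\lambda_{\ta}/\nabla_{\ta}(S)$ is a unital linear lattice homomorphism, and hence is evaluation at a unique point $\alpha_{\ta}\in\Phi(n)$.

Suppose that $\nabla_{\ta}(S)$ and $\nabla_{\tb}(S)$ are positive and that $c_{\tb}=\sigma c_{\ta}$. Put $e_i=a_i\wedge b_{\sigma(i)}$. Then $\te$ is disjoint, and for $x\in S$ we have $e_i(x)>0$ iff $c_{\ta}(x)=i$. So $\nabla_{\te}(S)>0$. Since $e_i\le a_i$, relation (D4) for the identity map gives $\alpha_{\te}=\alpha_{\ta}$. Since $e_i\le b_{\sigma(i)}$, relation (D4) for $\sigma$ gives $\Phi(\sigma)(\alpha_{\te})=\alpha_{\tb}$. Therefore
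\[
\Phi(\sigma)(\alpha_{\ta})=\alpha_{\tb}.
\]
In particular, $\alpha_{\ta}$ depends only on $c_{\ta}$. By Lemma~\ref{lem: realize}, each partition of $S$ has the form $c_{\ta}$. Thus $\alpha(c_{\ta})=\alpha_{\ta}$ defines an element of $\widehat\Phi(S)$, and \eqref{eqn: solution} holds.
\end{proof}

\section{$\cV_\Phi$ and bicommutativity} \label{sec: VPhi}

In this section we give a condition on $\Phi$ under which the dual functor $\cV_\Phi=\cY\cH_\Phi\cC$ is normal and bicommutative.

By Theorem~\ref{thm: Yosida}, $\cV_\Phi(X)$ is a compact Hausdorff space whose points are the pairs $(S,\alpha)$. The generators are continuous functions on it, so the map $(S,\alpha)\mapsto S$ to $\cV(X)$ is continuous. For $f:X\to Y$, evaluating the generators shows that
\begin{equation} \label{eqn: action}
\cV_\Phi(f)(S,\alpha)=(f[S],f_*\alpha),
\end{equation}
where $f_*$ is formed from the restriction $S\to f[S]$.

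\begin{lemma} \label{lem: finite values}
The space $\cV_\Phi(n)$ is the topological sum of the spaces $\Phi(|S|)$, taken over the nonempty $S\subseteq n$. For a surjection $\sigma:m\to n$, the map $\cV_\Phi(\sigma)$ restricts to $\Phi(\sigma)$ between the summands indexed by $m$ and $n$.
\end{lemma}

\begin{proof}
Since $\cV(n)$ is discrete, the pairs with first coordinate $S$ form a clopen set. Enumerate $S$, in increasing order, by a bijection $c:S\to k$. Then $(S,\alpha)\mapsto\alpha(c)$ is a bijection from this clopen set onto $\Phi(k)$. Let $a_i$ be the characteristic function of $c^{-1}(i)$. The value of $\nabla_{h,\ta}$ at $(S,\alpha)$ is $h(\alpha(c))$, so the bijection is continuous and hence a homeomorphism. The last claim follows from \eqref{eqn: action}.
\end{proof}

\begin{lemma} \label{lem: separate}
Let $D\subseteq C(X)$ and $E_n\subseteq C(\Phi(n))$, for $n\ge1$, be uniformly dense. The functions $\Box_u$ and $\nabla_{h,\ta(u,n)}$, with $u\in D$, $n\ge1$, and $h\in E_n$, separate the points of $\cV_\Phi(X)$.
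\end{lemma}

\begin{proof}
Pairs with different first coordinates are separated by some $\Box_u$, by Urysohn's lemma and density. If $\alpha,\beta\in\widehat\Phi(S)$ differ at $c:S\to n$, choose $u$ as in Lemma~\ref{lem: realize} and $h\in E_n$ with $h(\alpha(c))\ne h(\beta(c))$.
\end{proof}

The pushout in the category of sets of two surjections with a common finite domain is a square in $\Sur$.

\begin{definition}
A decoration is \emph{amalgamating} if it sends each such pushout square to a bicommutative square.
\end{definition}

We use pushouts because partitions do not respect pullbacks: when two spaces map onto the same connected space, the images of their blocks can overlap in the pattern of a connected bipartite graph that is not complete.

\begin{lemma} \label{lem: onto}
Let $\Phi$ be amalgamating and let $S\in\KHaus$ be nonempty.
\begin{enumerate}[$(1)$]
\item For each partition $c:S\to n$, the map $\alpha\mapsto\alpha(c)$ from $\widehat\Phi(S)$ to $\Phi(n)$ is onto.
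\item For each surjection $f:S\to T$, the map $f_*$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pushout of a surjection $\sigma$ with itself is completed by two identity maps. Hence $\Phi(\sigma)$ is onto. So $\widehat\Phi(S)$ is the limit of a directed inverse system of compact Hausdorff spaces and surjections, and the projections of such a limit are onto.

(2) Let $\beta\in\widehat\Phi(T)$. For each partition $d$ of $T$, the set $\{\alpha\mid\alpha(df)=\beta(d)\}$ is closed, and it is nonempty by (1). These sets decrease as $d$ is refined. By compactness they have a common point.
\end{proof}

\begin{proposition} \label{prop: VPhi normal}
If $\Phi$ is amalgamating, then $\cV_\Phi$ is normal and has continuous supports.
\end{proposition}

\begin{proof}
Condition (N1) holds since $\cV(\varnothing)=\varnothing$ and $\Phi(1)$ is a point. If $f:X\to Y$ is injective, then each restriction $S\to f[S]$ is a homeomorphism. So $\cV_\Phi(f)$ is injective, with image $\{(T,\beta)\mid T\subseteq f[X]\}$. This yields (N3) and (N4). It also shows that the support of $(S,\alpha)$ is $S$, so supports are continuous. If $f$ is onto, then by Lemma~\ref{lem: onto}(2) each $(T,\beta)$ has a preimage with first coordinate $f^{-1}(T)$. Thus (N2) holds.

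For (N5), let $X$ be the limit of a directed inverse system $(X_i)$, with projections $\pi_i$. It suffices to show that the canonical map $\cV_\Phi(X)\to\varprojlim\cV_\Phi(X_i)$ is bijective. By the Stone--Weierstrass theorem, the functions $v\circ\pi_i$ with $v\in C(X_i)$ form a dense subset $D$ of $C(X)$. Each function that Lemma~\ref{lem: separate} associates with $D$ factors through some $\cV_\Phi(\pi_i)$. So the canonical map is injective.

Let $(S_i,\alpha_i)_i$ be a point of $\varprojlim\cV_\Phi(X_i)$. The bonding maps between the $S_i$ are onto, so $S=\varprojlim S_i$ is a nonempty closed subset of $X$ with $\pi_i[S]=S_i$. The closed sets $\{\alpha\in\widehat\Phi(S)\mid(\pi_i)_*\alpha=\alpha_i\}$ decrease with $i$ and are nonempty by Lemma~\ref{lem: onto}(2). For $\alpha$ in their intersection, $(S,\alpha)$ maps to the given point. This proves (N5).

For (N6), let $X$ have infinite weight $\kappa$. Then $C(X)$ has a dense subset of size $\kappa$, and each $C(\Phi(n))$ is separable. By Lemma~\ref{lem: separate}, $\cV_\Phi(X)$ embeds in $\mathbb R^\kappa$. On the other hand, the pairs with one-point support form a closed subspace, which the support map sends bijectively onto a copy of $X$. Thus $\cV_\Phi(X)$ has weight $\kappa$.
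\end{proof}

\begin{theorem} \label{thm: VPhi}
If $\Phi$ is amalgamating, then $\cV_\Phi$ is a bicommutative normal functor with continuous supports.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: VPhi normal} and Lemma~\ref{lem: squares}(3), it remains to treat the pullback of maps $f:X\to T$ and $g:Y\to T$. Suppose that $(R,\alpha)\in\cV_\Phi(X)$ and $(S,\beta)\in\cV_\Phi(Y)$ have the same image $(U,\gamma)$. Let $Q=R\times_US$. The projections $p:Q\to R$ and $q:Q\to S$ are onto. We need $\delta\in\widehat\Phi(Q)$ with $p_*\delta=\alpha$ and $q_*\delta=\beta$.

For partitions $c:R\to m$ and $d:S\to n$, let
\[
N_{c,d}=\{\delta\in\widehat\Phi(Q)\mid\delta(cp)=\alpha(c)\text{ and }\delta(dq)=\beta(d)\}.
\]
These closed sets decrease as $c$ and $d$ are refined. By compactness it suffices to show that each of them is nonempty.

Let $E\subseteq m\times n$ be the image of $(cp,dq)$, and let $e:Q\to E$ be the induced partition. The projections $p':E\to m$ and $q':E\to n$ are onto. Form their pushout.
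\[
\begin{tikzcd}[column sep = 4pc]
E \arrow[r, "q'"] \arrow[d, "p'"'] & n \arrow[d, "\tau"] \\
m \arrow[r, "\sigma"'] & k
\end{tikzcd}
\]
If $x\in R$ and $y\in S$ satisfy $f(x)=g(y)$, then $(c(x),d(y))\in E$, so $\sigma c(x)=\tau d(y)$. Since $f[R]=U=g[S]$, there is therefore a function $t:U\to k$ with $tf=\sigma c$ on $R$ and $tg=\tau d$ on $S$. It is onto, and it is continuous because $R\to U$ is a quotient map. So $t$ is a partition of $U$, and
\[
\Phi(\sigma)(\alpha(c))=\alpha(tf)=\gamma(t)=\beta(tg)=\Phi(\tau)(\beta(d)).
\]
As $\Phi$ is amalgamating, there is $w\in\Phi(E)$ with $\Phi(p')(w)=\alpha(c)$ and $\Phi(q')(w)=\beta(d)$. By Lemma~\ref{lem: onto}(1), there is $\delta\in\widehat\Phi(Q)$ with $\delta(e)=w$. This $\delta$ belongs to $N_{c,d}$.
\end{proof}

\section{Prescribing a functor on finite spaces} \label{sec: universal}

In this section we embed an arbitrary decoration in an amalgamating one. The idea is to allow a label to be undefined on the finer partitions of a set.

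\begin{definition}
Let $G$ be a decoration. Let $G^\sharp(m)$ be the set of families $u=(u_c)$, indexed by all surjections $c:m\to k$, such that $u_c\in G(k)\sqcup\{\bot\}$ and:
\begin{enumerate}
\item[(E1)] $u_c\ne\bot$ if $k=1$;
\item[(E2)] if $u_c\ne\bot$, then $u_{\tau c}=G(\tau)(u_c)$ for each surjection $\tau:k\to j$.
\end{enumerate}
We topologize $G^\sharp(m)$ as a subspace of the product, with $\bot$ isolated in each factor. For a surjection $\sigma:m\to n$ we put $G^\sharp(\sigma)(u)_d=u_{d\sigma}$.
\end{definition}

\begin{lemma} \label{lem: envelope}
$G^\sharp$ is an amalgamating decoration, and there is a natural transformation $G\to G^\sharp$ whose components are embeddings with clopen image.
\end{lemma}

\begin{proof}
Since $\bot$ is isolated, (E1) and (E2) define a closed subset of a finite product of compact metrizable spaces. It is clear that $G^\sharp$ is a functor and that $G^\sharp(1)$ is a point. The map $x\mapsto(G(c)(x))_c$ is a natural embedding of $G(m)$ in $G^\sharp(m)$. By (E2), its image is the clopen set $\{u\mid u_{\mathrm{id}}\ne\bot\}$.

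Let $p:E\to m$ and $q:E\to n$ be surjections, with pushout $\sigma:m\to k$ and $\tau:n\to k$. Suppose that $u\in G^\sharp(m)$ and $v\in G^\sharp(n)$ have the same image in $G^\sharp(k)$. For a surjection $c$ with domain $E$, put
\[
w_c=\begin{cases}u_{c'}&\text{if }c=c'p,\\ v_{c''}&\text{if }c=c''q,\\ \bot&\text{if $c$ factors through neither $p$ nor $q$.}\end{cases}
\]
The maps $c'$ and $c''$ are unique when they exist. If both exist, the pushout property gives a surjection $t$ with $c'=t\sigma$ and $c''=t\tau$. Then $u_{c'}=v_{c''}$ by our assumption on $u$ and $v$. So $w$ is well defined.

The constant map factors through $p$, so $w$ satisfies (E1). If $w_c\ne\bot$, then $c$ factors through $p$ or $q$, and (E2) for $w$ at $c$ follows from (E2) for $u$ or $v$. Thus $w\in G^\sharp(E)$, and by construction its images are $u$ and $v$.
\end{proof}

\begin{theorem} \label{thm: universal}
Let $G$ be a decoration, for instance the restriction to $\Sur$ of a normal functor. There are a bicommutative normal functor $F$ with continuous supports and embeddings $G(n)\to F(n)$ with clopen image such that the following square commutes for each surjection $\sigma:m\to n$.
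\[
\begin{tikzcd}[column sep = 4pc]
G(m) \arrow[r, hookrightarrow] \arrow[d, "G(\sigma)"'] & F(m) \arrow[d, "F(\sigma)"] \\
G(n) \arrow[r, hookrightarrow] & F(n)
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Let $F=\cV_{G^\sharp}$, and combine Lemma~\ref{lem: envelope}, Theorem~\ref{thm: VPhi}, and Lemma~\ref{lem: finite values}.
\end{proof}

\begin{corollary} \label{cor: any map}
Let $g:K\to M$ be a continuous map between compact metrizable spaces, and let $n\ge2$. There is a bicommutative normal functor $F$ with continuous supports such that:
\begin{enumerate}[$(1)$]
\item $K$ and $M$ are clopen subspaces of $F(n+1)$ and $F(n)$, respectively;
\item $F(\sigma)$ restricts to $g$ for each surjection $\sigma:n+1\to n$;
\item $F(k)$ is finite for each $k<n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G(k)$ be a point for $k<n$, let $G(n)=M$, and let $G(k)=K$ for $k>n$. These spaces form a chain
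\[
\cdots\xrightarrow{\ \mathrm{id}\ }K\xrightarrow{\ \mathrm{id}\ }K\xrightarrow{\ g\ }M\longrightarrow1\longrightarrow\cdots\longrightarrow1.
\]
For a surjection $\sigma:k\to j$, let $G(\sigma)$ be the composite from $G(k)$ to $G(j)$ in this chain. Then $G$ is a decoration, and $F=\cV_{G^\sharp}$ satisfies (1) and (2) by Theorem~\ref{thm: universal}. For $k<n$ the space $G^\sharp(k)$ is finite, so (3) follows from Lemma~\ref{lem: finite values}.
\end{proof}

By item (3), the finite sets in Theorem~\ref{thm: finite}(3) cannot be bounded in size. We can also destroy a property much weaker than openness. A surjection in $\KHaus$ is \emph{skeletal} if the image of each nonempty open set is somewhere dense. Functors that preserve skeletal surjections are the subject of \cite{BKM11}.

\begin{corollary}
There is a family of continuum many pairwise nonisomorphic bicommutative normal functors $F$ such that $F(\sigma)$ is not skeletal for any surjection $\sigma:3\to2$.
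\end{corollary}

\begin{proof}
Apply the construction of Corollary~\ref{cor: any map} with $n=2$, with $K$ a point, and with $M$ a metrizable continuum having more than one point. Then $F(\sigma)$ sends the open set $K$ to a nowhere dense set. The space $G^\sharp(2)$ is the sum of $M$ and one point, so $F(2)$ is the sum of $M$ and three points. Hence $F$ determines $M$ up to homeomorphism. There are continuum many homeomorphism types of metrizable continua.
\end{proof}

\section{Connection to interpolation and continuous relations} \label{sec: connection}

We close with two remarks that place the examples in the context of modal logic and coalgebra. Neither is used in the proofs above.

\begin{remark}
Bicommutativity is a semantic counterpart of Craig interpolation, and openness is a counterpart of uniform interpolation. For coalgebraic logics over sets, the link between weak pullbacks and interpolation was developed by Seifan, Schr\"oder, and Pattinson \cite{SSP17}. From this viewpoint Theorem~\ref{thm: counterexample} has a simple reading. The formula
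\[
\Box^l(x\vee y)\wedge\Box^r(\neg x\vee y)
\]
implies $\Box^ny$ for every $n\in\omega$. These $x$-free consequences grow strictly stronger with $n$, and their conjunction defines a closed set that is not open.

On finite sets, $\cV_P$ is a normalized form of the functor of labellings by the distributive lattice of upsets of $P$. That distributivity makes such set functors preserve weak pullbacks was shown by Gumm and Schr\"oder \cite{GS01}. Theorem~\ref{thm: poset} rests on the additional observation that the join operation of a compact distributive lattice need not be an open map.
\end{remark}

\begin{remark}
A functor $F$ lifts a closed relation $R\subseteq X\times Y$ to the image of $F(R)$ in $F(X)\times F(Y)$. Such liftings are used to construct weak distributive laws over the Vietoris monad \cite{GPA21,Ari25}. There one needs the lifting of a continuous relation to be continuous, in addition to bicommutativity of the functor and of the naturality squares of its multiplication.

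The converse of the graph of a surjection $f$ is a continuous relation iff $f$ is open, and its lifting is the converse of the graph of $F(f)$. So the monad of Theorem~\ref{thm: counterexample} satisfies both bicommutativity requirements, yet it lifts a continuous relation between finite spaces to a relation that is not continuous. The continuity requirement therefore does not follow from the other two, even for normal functors.
\end{remark}

\end{document}
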